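\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\proj}{proj}
\newcommand{\sA}{\mathbb A}
\newcommand{\sB}{\mathbb B}
\newcommand{\sC}{\mathbb C}
\newcommand{\bM}{\mathbf M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\tG}{\widetilde G}
\newcommand{\eq}[1]{\mathrel{#1}}

\begin{document}

\title{Quasi Kearnes--Kiss Operations Imply Bounded Width over All Finitely Bounded Homogeneous Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nagy, Pinsker and Wrona proved that a chain of quasi J\'onsson operations implies bounded width for first-order expansions of $k$-neoliberal structures with finite duality. We remove these structural restrictions and weaken the algebraic assumption. Every first-order reduct of a finitely bounded homogeneous structure has bounded width if it is invariant under a chain of quasi Kearnes--Kiss operations, the height~1 form of congruence join-semidistributivity. The bound on the width depends only on the homogeneous structure. Among idempotent conditions the result is optimal: height~1 identities satisfied by idempotent polymorphisms guarantee bounded width throughout the scope of the Bodirsky--Pinsker conjecture if, and only if, they imply congruence join-semidistributivity.
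\end{abstract}

\section{Introduction}

A relational structure $\sA$, the \emph{template}, determines the \emph{Constraint Satisfaction Problem} $\CSP(\sA)$: decide whether a given conjunction of atomic formulas is satisfiable in $\sA$. For finite templates, the complexity of this problem is governed by the identities that the polymorphisms of $\sA$ satisfy. An important step towards the dichotomy theorem of Bulatov~\cite{Bul} and Zhuk~\cite{Zhuk} was the description of the templates of \emph{bounded width}, those solved by checking local consistency. Barto and Kozik showed first that congruence distributivity suffices~\cite{BKCD}, and then that the exact condition is congruence meet-semidistributivity~\cite{BK}.

For infinite templates the guiding question is the following; see~\cite{Book}.

\begin{conjecture}[Bodirsky--Pinsker]\label{conj}
If $\sA$ is a finite-signature first-order reduct of a finitely bounded homogeneous structure, then $\CSP(\sA)$ is in P or NP-complete.
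\end{conjecture}

The theorem of Barto and Kozik fails in this scope. The template $(\mathbb Q;\,x>y\vee x>z)$ is preserved by the semilattice operation $\min$, but does not have bounded width~\cite{BKara}. Identities that guarantee bounded width must therefore exclude semilattices as well as linear equations. The weakest idempotent Maltsev condition excluding both is congruence \emph{join}-semidistributivity~\cite{KK}. It is described by terms that go back to Hobby and McKenzie~\cite{HM}. We use their version without idempotency, in which all identities have \emph{height~1}, that is, exactly one function symbol on each side.

\begin{definition}\label{def:KK}
Ternary operations $d_0,\dots,d_n$ form a \emph{chain of quasi Kearnes--Kiss operations} if they satisfy the identities $d_0(x,y,z)=d_0(x,x,x)$, $d_n(x,y,z)=d_n(z,z,z)$, and
\begin{align}
d_i(x,x,y)&=d_{i+1}(x,x,y)&&\text{for odd }i<n,\label{xxy}\\
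d_i(x,y,x)&=d_{i+1}(x,y,x)&&\text{for even }i<n,\label{xyx}\\
d_i(x,y,y)&=d_{i+1}(x,y,y)&&\text{for even }i<n.\label{xyy}
\end{align}
\end{definition}

Up to indexing, a chain of \emph{quasi J\'onsson operations} is such a chain that also satisfies $d_i(x,y,x)=d_i(x,x,x)$ for all $i$. Nagy, Pinsker and Wrona~\cite{NPW} proved that quasi J\'onsson operations imply bounded width for first-order expansions of $k$-neoliberal structures with finite duality.

\subsection{The main result}

We show that no structural assumption beyond that of Conjecture~\ref{conj} is needed, and that the additional J\'onsson identities can be dropped.

\begin{theorem}\label{thm:main}
For every finitely bounded homogeneous structure $\sB$ there is a number $L$ with the following property. Every first-order reduct $\sA$ of $\sB$ that is invariant under a chain of quasi Kearnes--Kiss operations has relational width $(L,2L)$. In particular, $\CSP(\sA)$ is in P if the signature of $\sA$ is finite.
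\end{theorem}

Chains of quasi Pixley operations and of quasi directed J\'onsson operations give chains of quasi J\'onsson operations~\cite[Section~6.9]{Book}. So the theorem applies to them too. This answers Problem~(35) in~\cite[Section~14]{Book}, of which~\cite{NPW} settled a special case.

The algebraic assumption is optimal in the following sense.

\begin{theorem}\label{thm:opt}
For a finite set $\Sigma$ of height~1 identities, the following are equivalent.
\begin{enumerate}
\item Every first-order reduct of a finitely bounded homogeneous structure that has idempotent polymorphisms satisfying $\Sigma$ has bounded width.
\item Every variety with idempotent terms satisfying $\Sigma$ is congruence join-semidistributive.
\end{enumerate}
\end{theorem}

For the templates treated in~\cite{NPW}, that paper obtains the sharp width $(k,\max(k+1,b_\sB))$, where $b_\sB$ is the size of the largest bound of $\sB$. Our $L$ is much larger, and we do not determine its best value. Some increase is unavoidable, even over the ground structures of~\cite{NPW}.

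\begin{proposition}\label{prop:ex}
Let $\sB$ be the generic oriented graph with red and blue arcs, with one relation for every orbit of pairs. Some first-order expansion of $\sB$ is invariant under a chain of quasi Kearnes--Kiss operations and does not have relational width $(2,3)$.
\end{proposition}

Here $k=2$ and $b_\sB\le3$, so by~\cite{NPW} this expansion has no chain of quasi J\'onsson operations.

\subsection{Related work}

Quasi near-unanimity operations imply bounded width for $\omega$-categorical templates~\cite{BD}. Quasi directed J\'onsson operations were treated by Wrona~\cite{Wrona} over symmetric binary cores with free amalgamation. Sufficient conditions in terms of canonical polymorphisms appear in~\cite{MNPW}. No finite set of height~1 identities characterizes bounded width in the scope of Conjecture~\ref{conj}~\cite{BR}.

The proof in~\cite{NPW} analyses implications between definable relations. Ours goes through an intersection theorem, Theorem~\ref{thm:int}, which resembles the intersection property of finite algebras studied by Valeriote~\cite{Val}. Several of its ingredients have earlier models. Connectivity of solution spaces is related to local modification of solutions in~\cite{LLT,BBDL}. Our mixing condition is modelled on the Prague instances of~\cite{BK}. The groups we construct are relatives of those of Januszkiewicz and \'Swi\k{a}tkowski~\cite{JS}, and the idea of letting them act on finite amalgams of cosets is used by Otto~\cite{Otto}. We also use a counting argument in the style of~\cite{NR78} and the partite construction of Ne\v set\v ril and R\"odl~\cite{NR89}.

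\section{Preliminaries}

\subsection{Relational structures}

A countable structure in a finite relational signature is \emph{homogeneous} if all isomorphisms between its finite substructures extend to automorphisms. It is \emph{finitely bounded} if there are finitely many finite structures, the \emph{bounds}, such that a finite structure embeds into it exactly when it embeds no bound. A \emph{first-order reduct} has the same domain and first-order definable relations.

Fix a finitely bounded homogeneous structure $\sB$ whose relations have arity at most $k$, where $k\ge2$, and whose bounds have size at most $b_\sB$. The \emph{type} of a tuple is its orbit under the automorphism group of $\sB$. It is determined by the types of the subtuples of length at most $k$. We write $o(m)$ for the finite number of types of $m$-tuples. The \emph{type of $x$ over} a tuple $a$ is the type of $(x,a)$.

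A \emph{pp-formula} is an existentially quantified conjunction of atomic formulas. Let $\sA$ be a first-order reduct of $\sB$. By the theorem on model-complete cores~\cite{Cores,Book}, $\sA$ has a homomorphism $h$ to an induced substructure $\sC$ such that every endomorphism of $\sC$ agrees on every finite set with an automorphism of $\sC$. Consequently,
\begin{equation}\label{abs}
\phi^\sC=\phi^\sA\cap C^V
\end{equation}
for every pp-formula $\phi$ with free variables $V$.

From now on, \emph{definable} means pp-definable in $\sC$, with parameters unless stated otherwise. By~\eqref{abs}, whether a tuple over $C$ belongs to a relation definable with parameters $a$ depends only on its type over $a$.

\subsection{Constraint satisfaction problems and bounded width}

An \emph{instance} consists of a finite set $V$ of variables and finitely many \emph{constraints} $\Gamma\subseteq A^U$, where $U\subseteq V$ is the \emph{scope} of $\Gamma$. A \emph{solution} is a map $V\to A$ whose restriction to each scope lies in the corresponding constraint. The instance is \emph{non-trivial} if no constraint is empty. It is \emph{$(L,L')$-minimal} if
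\begin{itemize}
\item every set of at most $L'$ variables lies in some scope, and
\item any two constraints have the same projection onto every set of at most $L$ variables common to their scopes.
\end{itemize}
The template $\sA$ has \emph{relational width $(L,L')$} if every non-trivial $(L,L')$-minimal instance whose constraints are pp-definable in $\sA$ without parameters has a solution. It has \emph{bounded width} if this holds for some $L,L'$. In a finite signature, every input of $\CSP(\sA)$ can be turned in polynomial time into an equivalent $(L,L')$-minimal instance with such constraints~\cite{MNPW}.

\subsection{Polymorphisms}

A \emph{polymorphism} of $\sA$ is a homomorphism from a finite power of $\sA$ to $\sA$. A \emph{chain on} a set $E$ is a sequence $d_0,\dots,d_n$ that satisfies $d_i(x,x,x)=x$ and the identities of Definition~\ref{def:KK} for all arguments from $E$. Let $\cK_n$ be the class of algebras whose term operations contain a chain $d_0,\dots,d_n$ on each finite subset.

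This class is closed under subalgebras, quotients and finite powers. It is also closed under \emph{non-indexed products}, whose operations are all families of term operations of the factors, of a common arity, acting coordinatewise.

Suppose that $d_0,\dots,d_n$ are polymorphisms of $\sA$ as in Definition~\ref{def:KK}. The restrictions of $h\circ d_i$ to $C$ are polymorphisms of $\sC$ that satisfy the same identities and agree on the diagonal. After composition with one automorphism, they are idempotent on a prescribed finite set. Hence every non-empty definable relation, equipped with the polymorphisms of $\sC$ that fix its parameters, is an algebra in $\cK_n$.

\section{Proof of the main result}

Throughout this section $\sA$ is invariant under a chain $d_0,\dots,d_n$ of quasi Kearnes--Kiss operations. We first derive a connectivity property from the identities. We use it to solve certain constraint systems on finite groups, which gives the intersection theorem. Finite boundedness enters only afterwards.

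\subsection{Connectivity}

For idempotent varieties, the following three lemmas are known~\cite{KK,FM}. The class $\cK_n$ is not a variety, so we prove them directly.

\begin{lemma}\label{lem:rect}
Let $\beta,\gamma,\theta$ be congruences of $\bM\in\cK_n$ with $\beta\cap\gamma\subseteq\theta$. If $a\eq\beta b\eq\gamma c$ and $a\eq\theta c$, then $a\eq\theta b$.
\end{lemma}

\begin{proof}
Take a chain on $\{a,b,c\}$ and put $u_i=d_i(a,c,b)$. Then $u_0=a$ and $u_n=b$. For odd $i$, both $u_i$ and $u_{i+1}$ are $\theta$-related to $d_i(a,a,b)$. For even $i$, both are $\beta$-related to $d_i(a,c,a)$ and $\gamma$-related to $d_i(a,c,c)$. In either case $u_i\eq\theta u_{i+1}$.
\end{proof}

The next lemma is proved in the appendix.

\begin{lemma}\label{lem:three}
Let $\alpha,\beta,\gamma$ be congruences of $\bM\in\cK_n$. If $a\eq\beta b\eq\gamma c\eq\alpha a$, then $a,b,c$ lie in one class of $(\alpha\cap\beta)\vee(\alpha\cap\gamma)\vee(\beta\cap\gamma)$.
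\end{lemma}

\begin{lemma}\label{lem:sd}
Let $\mathcal B$ and $\mathcal G$ be sets of congruences of $\bM\in\cK_n$, each with join $M^2$. Then the join $\theta$ of all $\beta\cap\gamma$ with $\beta\in\mathcal B$ and $\gamma\in\mathcal G$ is $M^2$.
\end{lemma}

\begin{proof}
For finite $E\subseteq M$, the restrictions of the ternary term operations to $E^3$ form a subalgebra of $\bM^{E^3}$. In the non-indexed product of these subalgebras, consider the three congruences of agreement on arguments of the form $(x,x,y)$, $(x,y,x)$ and $(x,y,y)$, respectively. Apply Lemma~\ref{lem:three} to them and to the three projections.

We obtain a number $m$ and, for every $i<m$, a choice of two of the identities \eqref{xxy}--\eqref{xyy}, with the following property. For every finite $E$ there are term operations $d_0,\dots,d_m$ that satisfy the chosen identities on $E$, where $d_0$ and $d_m$ are the first and the third projection on $E$. Call such a sequence \emph{strong on $E$}.

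Fix $x\in M$. Call a pair $(y,z)$ \emph{$i$-good} if, for some finite $E$, every sequence that is strong on $E$ satisfies $d_i(x,y,z)\eq\theta x$. All pairs are $0$-good. Lemma~\ref{lem:rect} gives the following rule. If $y\eq\beta y'$ and $z\eq\gamma z'$ with $\beta\in\mathcal B$ and $\gamma\in\mathcal G$, and if $(y',z)$ and $(y,z')$ are $i$-good, then so is $(y,z)$. The rule also holds with $\mathcal B$ and $\mathcal G$ exchanged.

Suppose that all pairs are $i$-good. Then the $(i+1)$-good pairs include two of the three sets $\{x\}\times M$, $M\times\{x\}$ and the diagonal. By symmetry, assume that they include $M\times\{x\}$ and, for every $z$, some pair $(y_z,z)$. If they include $M\times\{z'\}$ and $z\eq\gamma z'$ with $\gamma\in\mathcal G$, then they include $M\times\{z\}$: apply the rule along $\mathcal B$-paths starting at $y_z$. Induction along $\mathcal G$-paths starting at $x$ shows that all pairs are $(i+1)$-good.

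Thus all pairs are $m$-good, which gives $z\eq\theta x$ for all $z$.
\end{proof}

\begin{corollary}\label{cor:path}
For every $p$ there is a number $N(n,p)$ with the following property. Let $\bM\in\cK_n$ have at most $p$ pairs of congruences $(\beta_j,\gamma_j)$ specified, each with $\beta_j\circ\gamma_j=M^2$. Then any two elements are connected by a sequence of $N(n,p)$ steps, each of which lies in $\beta_j\cup\gamma_j$ for every $j$.
\end{corollary}

\begin{proof}
Repeated use of Lemma~\ref{lem:sd} gives a finite sequence of this kind. If there were examples requiring arbitrarily many steps, their non-indexed product would contain two elements connected by no such sequence.
\end{proof}

\subsection{A family of finite groups}

Fix a set $I$ of size $\nu$ and a prime $q$. For $W\subseteq I$, let $F_W$ be the free product of cyclic groups $\langle g_i\rangle$ of order $q$, one for each $i\in W$.

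A \emph{$W$-space} is a set with a right action of $F_W$. An \emph{$i$-panel} is an orbit of $g_i$ of size $q$; all other orbits of $g_i$ are points. For $U\subseteq W$, a \emph{$U$-component} is an orbit of $F_U$. An \emph{embedding} of $W$-spaces is an injective map that commutes with $g_i$ at every point moved by $g_i$ and, for every $U$, sends distinct $U$-components into distinct $U$-components.

A quotient group of $F_W$ is a $W$-space under right multiplication. We call its components \emph{cells}. An embedding of a transitive $W$-space into such a group is unique up to left translation.

Suppose that finite quotients $G_U$ of $F_U$ are given for all $U\subsetneq W$. For a sequence $U_1,U_2,\dots$ of proper subsets of $W$, define $W$-spaces $Z_j=Z(U_1,\dots,U_j)$ as follows. The space $Z_0$ is a point. To obtain $Z_j$, embed each $U_j$-component of $Z_{j-1}$ into its own copy of $G_{U_j}$, and glue these copies on. For $i\in U_j$, the generator $g_i$ acts on the copies by multiplication. The other generators act as before on old points and fix new points. The space $Z_j$ is defined whenever the required embeddings exist. It is \emph{$W$-small} if $j\le\nu(\nu-|W|)$.

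\begin{definition}
A finite quotient $G_W$ of $F_W$ is \emph{admissible} if
\begin{enumerate}
\item for all $U\subsetneq W$, the group $G_U$ is admissible and is the image of $F_U$ in $G_W$, and
\item every $W$-small space is defined and embeds into $G_W$, and $F_W$ acts on it through $G_W$.
\end{enumerate}
\end{definition}

For $|W|\le1$ we take $G_W=F_W$. This group is admissible, because all $W$-small spaces are points.

\begin{lemma}\label{lem:grp}
Let $|W|\ge2$, and let admissible $G_U$ be given for all $U\subsetneq W$. Let $\tG$ be the quotient of $F_W$ by the relations of these groups. Take a sequence of at most $\nu(\nu-|W|)$ proper subsets of $W$, and continue it by cycling forever through the maximal proper subsets of $W$. Then:
\begin{enumerate}
\item all $Z_j$ are defined, and the inclusions between them are embeddings;
\item for $U\subsetneq W$, every $U$-component of $Z_j$ is $U$-small or a copy of $G_U$;
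\item $\bigcup_jZ_j$ is isomorphic to $\tG$;
\item for every finite subset of $\tG$ and every action of $\tG$ on a finite set, there is an admissible quotient of $\tG$ into which the subset injects and through which the action factors.
\end{enumerate}
\end{lemma}

\begin{proof}
We show by induction on $j$ that every $U$-component of $Z_j$ is a copy of $G_U$ or has the form $Z(U_a\cap U,\dots,U_j\cap U)$, where none of $U_a,\dots,U_j$ contains $U$. Such a sequence has at most $\nu(\nu-|W|)+|W|\le\nu(\nu-|U|)$ terms. So the component is $U$-small, and $Z_{j+1}$ is defined.

Consider the step from $Z_{j-1}$ to $Z_j$, and put $U'=U\cap U_j$. Since we glue along embeddings, every $U'$-cell of a glued copy meets $Z_{j-1}$ in one $U'$-component or not at all. A cell that misses $Z_{j-1}$ is a new $U$-component, isomorphic to $G_{U'}$. An old $U$-component grows by completing each of its $U'$-components to a separate copy of $G_{U'}$, and distinct old $U$-components stay distinct. This proves the assertion, and with it (1) and (2).

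In $Z_\infty=\bigcup_jZ_j$, every $U$-component with $U\subsetneq W$ is a copy of $G_U$. So $\tG$ acts transitively on $Z_\infty$. There is also an equivariant map $Z_\infty\to\tG$. To construct it, send $Z_0$ to $1$ and extend over one glued copy at a time. This is possible because each copy is glued along a single component. Hence the action is regular, which gives (3).

By (2) and admissibility, $\tG$ acts on each finite space $Z_j$. If $g\ne1$, then a path spelling $g$ from the point $Z_0$ in $Z_\infty$ lies in $Z_j$ for large $j$, so $g$ acts non-trivially there. Thus $\tG$ is residually finite.

Choose a finite quotient through which the given action and the actions on all $W$-small spaces factor. Choose it also to be injective on the given subset and on all sets $ZG_U$, where $U\subsetneq W$ and $Z\subseteq\tG$ is a $W$-small space with $Z_0=\{1\}$. This quotient is admissible.
\end{proof}

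\subsection{Solving systems on the groups}

A \emph{system} on $G_W$ consists of the following data.
\begin{itemize}
\item For every point $y$, a non-empty definable relation $A_y$, whose elements we call \emph{values}.
\item For every panel, an equivalence relation on the disjoint union of the $A_y$ with $y$ in the panel. Its restriction to each $A_y\times A_{y'}$ is definable, and each class meets each of these $A_y$.
\end{itemize}
An assignment of values to points \emph{satisfies} a panel if its values there are equivalent. A \emph{solution} on an embedded space is an assignment satisfying all panels of that space.

A \emph{gallery} is a finite sequence of points, together with a panel containing each two consecutive points. The indices of the panels form its \emph{word}. A gallery \emph{joins} a value at its first point to a value at its last point if values can be inserted along it so that consecutive ones are equivalent. Every gallery joins every value at its first point to some value.

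Two values are \emph{linked} in a $U$-cell if a gallery with letters from $U$ joins them. This is an equivalence relation. Fix a number $D\ge1$. A gallery is \emph{$U$-rich} if its word is a concatenation of $D$ blocks, each with set of letters exactly $U$.

\begin{definition}
A system on $G_W$ is \emph{mixing} if, for every non-empty $U\subseteq W$, values that are linked in a $U$-cell are joined by every $U$-rich gallery between their points.

An admissible group $G_W$ \emph{has gates} if the following holds for every mixing system on it, every embedded $W$-small space $Z\subseteq G_W$ and every $y\in G_W$. There is a gallery from a point $z\in Z$, the \emph{gate}, to $y$ such that, whenever $f$ is a solution on $Z$ and the gallery joins $f(z)$ to $a$, the map $f$ extends to a solution on $G_W$ with value $a$ at $y$.
\end{definition}

If $G_W$ has gates, then every solution of a mixing system on an embedded $W$-small space extends to $G_W$. In particular, every mixing system has a solution. The groups with $|W|\le1$ have gates.

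\begin{proposition}\label{prop:gate}
Let $|W|\ge2$, and suppose that the groups $G_U$ with $U\subsetneq W$ are admissible and have gates. Let $\Omega$ be a finite $W$-space on which each such $F_U$ acts through $G_U$. Then there is an admissible $G_W$ that has gates and through which $F_W$ acts on $\Omega$.
\end{proposition}

\begin{proof}
In $\tG$ and its quotients, call two points adjacent if they share a $U$-cell for some $U\subsetneq W$, and use the resulting graph distance. The ends of a gallery that is not $W$-rich have distance less than $2D$. Indeed, its word splits into fewer than $D$ minimal blocks containing all letters and a remainder that misses a letter. Each block contributes at most $2$ to the distance, and the remainder at most $1$.

Let $c$ be the size of a ball of radius $8D+1$ in $\tG$. Put
\[
N=N(n,c^2),\quad \rho=1+N(4D+1),\quad r=\nu^2+2\rho+2.
\]
By Lemma~\ref{lem:grp}, there is an admissible quotient $G$ of $\tG$ that acts on $\Omega$ and such that $\tG\to G$ is isometric on balls of radius $r+\rho+1$. We show that $G$ has gates.

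Fix a mixing system on $G$ and pull it back to $\tG$. Let $\Lambda$ be a class of values linked in $G$. Each set $\Lambda\cap A_y$ is non-empty. It is also definable, since it consists of the values joined to one fixed value by one fixed $W$-rich gallery.

Consider an exhaustion $Z_0\subseteq Z_1\subseteq\cdots$ of $\tG$ from Lemma~\ref{lem:grp}, or a left translate of it. Every cell that adds new points is glued along a small space. So solutions can be extended cell by cell. A point $y\notin Z_0$ is added with a unique cell, and it has a gate in the older part of that cell. Passing to gates repeatedly gives the \emph{trail} of $y$. The associated galleries concatenate to a gallery from each point of the trail to $y$.

\begin{claim}\label{cl:sparse}
Let $P\subseteq\tG$ be finite, with pairwise distances greater than $4D$. Every assignment on $P$ with values in $\Lambda$ extends to a solution on $\tG$ with values in $\Lambda$.
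\end{claim}

We may assume that $P\ne\emptyset$. Use an exhaustion with $Z_0\subseteq P$. For $y\in P\setminus Z_0$, follow the trail of $y$ until the concatenated gallery first becomes $W$-rich. This happens at $Z_0$ at the latest. The cells used lie within distance $2D$ of $y$, so different points of $P$ use different cells.

Now build a solution cell by cell. All its values lie in $\Lambda$, because each $Z_j$ is connected. As soon as the oldest point of a truncated trail has a value, mixing provides values along the gallery that end in the value prescribed at $y$. The gates let us attain these values at the remaining points of the trail. This proves Claim~\ref{cl:sparse}.

\begin{claim}\label{cl:repair}
Let $f$ be an assignment on $G$ with values in $\Lambda$, and let $x\in G$. One can change $f$ within distance $\rho$ of $x$, keeping its values in $\Lambda$, so that all panels through $x$ become satisfied and all satisfied panels stay satisfied.
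\end{claim}

Let $Y$ be the ball of radius $\rho$ about $x$. Let $R$ consist of the assignments on $Y$ with values in $\Lambda$ that satisfy those panels inside $Y$ which $f$ satisfies. This relation is definable, so it is an algebra in $\cK_n$. It contains $f|_Y$. By Claim~\ref{cl:sparse}, it also contains an assignment $f_0$ satisfying all panels inside $Y$.

Colour $Y$ greedily with $c$ colours so that distinct points at distance at most $8D+1$ have different colours. For colours $\kappa\ne\lambda$, let $P_{\kappa\lambda}$ be the set of points of colour $\kappa$ at distance exactly $4D+1$ from some point of colour $\lambda$. The points of $P_{\kappa\lambda}\cup P_{\lambda\kappa}$ have pairwise distances greater than $4D$. By Claim~\ref{cl:sparse}, the kernels of the restrictions to $P_{\kappa\lambda}$ and to $P_{\lambda\kappa}$ compose to $R^2$.

Corollary~\ref{cor:path} gives a sequence $f_0,f_1,\dots,f_N=f|_Y$ in $R$ in which every step leaves $P_{\kappa\lambda}$ or $P_{\lambda\kappa}$ unchanged, for all $\kappa\ne\lambda$. Hence the set $\Delta_j$ on which $f_{j-1}$ and $f_j$ differ contains no two points at distance exactly $4D+1$. Its connected components in the adjacency graph therefore have diameter at most $4D$ in $G$.

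Let $Y_j$ be the ball of radius $1+j(4D+1)$ about $x$. Starting from $h_N=f_N$, we define $h_j\in R$ agreeing with $f_j$ on $Y_j$. Obtain $h_{j-1}$ from $h_j$ by copying $f_{j-1}$ on the components of $\Delta_j$ that meet $Y_{j-1}$. A panel meeting such a component lies in $Y_j$ and meets no other component. So $h_{j-1}$ equals $f_{j-1}$ on that panel, and all other panels are unchanged. Thus $h_{j-1}$ is as required. Replacing $f$ by $h_0$ on $Y$ proves Claim~\ref{cl:repair}.

Finally, let $Z\subseteq G$ be an embedded $W$-small space, and let $y\in G$. The space $Z$ lies within distance $\nu^2$ of its initial point $z_0$, and it lifts to a term of an exhaustion of $\tG$.

Suppose first that $y$ is within distance $r$ of $z_0$. Lift $y$ to the corresponding ball in $\tG$, and follow its trail until it enters $Z$. Take the image in $G$ of the resulting gallery. Given $f$ and $a$ as in the definition of gates, let $\Lambda$ be their class. Extension cell by cell gives a solution on $\tG$ that extends $f$ and has value $a$ at $y$. Transfer it to the ball of radius $r+\rho+1$ about $z_0$ in $G$.

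If $y$ is farther away, take any gallery from $z_0$ to $y$. The balls of radius $\nu^2+\rho+1$ about $z_0$ and of radius $\rho+1$ about $y$ are disjoint. Given $f$ and $a$, which again lie in one class $\Lambda$, transfer an extension of $f$ to the first ball and a solution with value $a$ at $y$ to the second.

In both cases, all panels through points within distance $\rho$ of $Z\cup\{y\}$ are satisfied. Give the unassigned points arbitrary values in $\Lambda$. Then apply Claim~\ref{cl:repair} at every point at distance greater than $\rho$ from $Z\cup\{y\}$. The result is a solution on $G$ with the required values.
\end{proof}

\subsection{The intersection theorem}

Put $w(p)=k\,(o(2k+p)+1)$.

\begin{theorem}\label{thm:int}
Let $V$ be finite and let $V_1,\dots,V_M\subseteq V$. Let $\emptyset\ne S\subseteq C^V$ and $R_t\subseteq C^{V_t}$, for $1\le t\le M$, be definable with a common tuple of at most $p$ parameters. Suppose that, for each $t$, the relations $S$ and $R_t$ have the same projection onto every subset of $V_t$ of size at most $w(p)$. Then some $s\in S$ satisfies $s|_{V_t}\in R_t$ for all $t$.
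\end{theorem}

\begin{proof}
Assume that $M\ge1$. All types and definitions in this proof are over the given parameters.

\emph{Equivalence relations.}
Let $I_t$ be the set of pairs $(t,u)$ with $u\subseteq V_t$ and $|u|\le k$, and let $I=\bigcup_tI_t$. For $i=(t,u)$, write $s[i]$ for $s|_u$. Let $\eta_i$ be the kernel of $s\mapsto s[i]$ on $S$, and let $\eta_U=\bigvee_{i\in U}\eta_i$.

For $r\in R_t$ and $i\in U\cap I_t$, elements $s\in S$ with $s[i]=r[i]$ exist and lie in one $\eta_U$-class. Since $w(p)\ge2k$, this class does not depend on $i$. We call it the \emph{$\eta_U$-class of $r$}. For $j\in I\setminus I_t$ and $r,r'\in R_t$, put $r\eq{\tau_j}r'$ if $r$ and $r'$ have the same $\eta_{\{i,j\}}$-class for every $i\in I_t$.

There are finitely many types of each length. So a join of finitely many definable equivalence relations is reached after boundedly many compositions, and is definable. In particular, all $\eta_U$ and $\tau_j$ are definable. Choose $D_0$ so that $D_0$ steps suffice to connect any two related elements in any join of relations $\eta_i$ on $S$, and in any join of relations $\tau_j$ on any $R_t$. Put $D=2D_0+1$.

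\emph{The groups.}
For a large prime $q$, use Proposition~\ref{prop:gate} to construct admissible groups with gates for all subsets of each $I_t$. Write $G_t=G_{I_t}$.

A \emph{colouring} of $G_t$ assigns to each $(t,u)$-panel a type of tuples indexed by $u$. A point is \emph{bad} if there is no $r\in R_t$ such that, for all $i\in I_t$, the colour of its $i$-panel is the type of $r[i]$.

Choose $T_t\subseteq G_t$ uniformly at random. The probability that some colouring has at least $|G_t|/(4M)$ bad points, all of them in $T_t$, is at most
\[
o(k+p)^{|I||G_t|/q}\;2^{-|G_t|/(4M)}.
\]
Since $|G_t|\ge q$, this is less than $1/2$ once $q$ is large in terms of $o(k+p)$, $|I|$ and $M$. We can therefore fix $T_t$ with $|T_t|\ge|G_t|/2$ and the following property.
\begin{itemize}
\item[$(*)$] If all bad points of a colouring lie in $T_t$, then there are fewer than $|T_t|/(2M)$ of them.
\end{itemize}

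Let $\Omega$ consist of the tuples $(x_1,\dots,x_M)\in\prod_tG_t$ with $x_t\notin T_t$ for at most one $t$. For $i\in I_t$, let $g_i$ multiply $x_t$ on the right if $x_{t'}\in T_{t'}$ for all $t'\ne t$, and let it fix the tuple otherwise. Then $F_{I_t}$ acts on $\Omega$ through $G_t$. Apply Proposition~\ref{prop:gate} to the remaining subsets of $I$ in order of size. We obtain a group $G=G_I$ that has gates and acts on $\Omega$.

\emph{The system.}
Fix $\omega\in\prod_tT_t$. A point $y\in G$ has \emph{sort} $t$ if the $t$-th entry of $\omega y$ lies outside $T_t$, and sort $0$ if there is no such $t$. Put $A_y=R_t$ in the first case and $A_y=S$ in the second. There are two kinds of $I_t$-cells.
\begin{itemize}
\item In an \emph{active} cell, all points have sort $0$ or $t$. The $t$-th entry of $\omega y$ identifies the cell with $G_t$, and its points of sort $0$ with $T_t$. On an $i$-panel of such a cell, declare values $a,a'$ equivalent if $a[i]=a'[i]$.
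\item In an \emph{idle} cell, all points have the same sort $t'\notin\{0,t\}$. On a $j$-panel of such a cell, use the relation $\tau_j$ on $R_{t'}$.
\end{itemize}
This is a system, by the assumption on projections. We call a step of a gallery active or idle according to its panel.

\emph{The system is mixing.}
Consider a $U$-cell. Suppose first that it contains a point of some sort $t\ge1$ with $U\cap I_t=\emptyset$. Then all its points have sort $t$, and its panels carry the relations $\tau_j$ with $j\in U$. A $U$-rich word contains every word of length $D_0$ over $U$ as a subsequence. So linked values are joined by every $U$-rich gallery.

Otherwise, every value in the cell has an $\eta_U$-class, and equivalent values have the same class. Let values $a,a'$ with the same class be given at the ends of a $U$-rich gallery. We show that the gallery joins them.

Each of the $D$ blocks contains an active step. Indeed, a block of idle steps would stay in one sort $t\ge1$, whereas its letters from $I_t$ give active steps.

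A \emph{segment} consists of an active step and the idle steps between it and the next active step. Let $i$ and $i'$ be the letters of these two active steps. The points between the two steps are either a single point of sort $0$, or points of one sort $t$ with $i,i'\in I_t$. We need the following fact.
\begin{itemize}
\item[$(**)$] Let $s\eq{\eta_j}s'$ for a letter $j$ of the segment. Then the points between the two active steps can be given values that respect the idle steps, where the first value agrees with $s$ on $i$ and the last agrees with $s'$ on $i'$.
\end{itemize}
If $j=i$, use the constant value $s'$ in sort $0$. In sort $t$, use a constant value $r\in R_t$ that agrees with $s'$ on $i$ and $i'$.

Now let $j$ be the letter of an idle step, in sort $t$. For $e\in I_t$, the relation $\eta_{\{e,j\}}$ contains $\eta_j$. So it is the preimage of a definable equivalence relation on tuples of length at most $k$. Hence there is $H\subseteq I_t$ with $|H|\le o(2k+p)$ and
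\[
\bigcap_{e\in H}\eta_{\{e,j\}}=\bigcap_{e\in I_t}\eta_{\{e,j\}}.
\]
By the choice of $w(p)$, there is $r\in R_t$ that agrees with $s$ on $i$ and on all members of $H$. For any $e\in I_t$, there is in turn $s^*\in S$ that agrees with $r$ on $e$ and on all members of $H$. The displayed equality gives $s^*\eq{\eta_{\{e,j\}}}s$. Thus $r$ has the $\eta_{\{e,j\}}$-class of $s$ for every $e\in I_t$.

Choose $r'$ for $s'$ and $i'$ in the same way. Since $s\eq{\eta_j}s'$, we get $r\eq{\tau_j}r'$. Using $r$ before the idle step and $r'$ after it proves $(**)$.

Keep the value $a$ up to the first active step, and the value $a'$ after the last one. Choose elements of $S$ that agree with $a$ and $a'$ on the letters of these two steps, respectively. They are $\eta_U$-related, so they are connected by $D_0$ steps in relations $\eta_{j_1},\dots,\eta_{j_{D_0}}$ with all $j_l\in U$. Choose an occurrence of $j_l$ in block $2l$. These occurrences lie in distinct segments, because the odd blocks contain active steps. Apply $(**)$ to these segments with the corresponding steps, and to all other segments with $s=s'$. This joins $a$ to $a'$.

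\emph{Conclusion.}
Since $G$ has gates, the system has a solution $f$. In an active $I_t$-cell, colour each $i$-panel by the type of the common tuple $f(y)[i]$. No point of sort $t$ is bad. If a point $y$ of sort $0$ is not bad, then $f(y)|_{V_t}$ has the type of an element of $R_t$, and so belongs to $R_t$.

The active $I_t$-cells partition the non-empty set of points of sort $0$. By $(*)$, the proportion of these points with $f(y)|_{V_t}\notin R_t$ is less than $1/(2M)$. So some point of sort $0$ works for all $t$.
\end{proof}

\subsection{Extending partial solutions}

We now fix the constants:
\[
w_0=w(0),\quad \ell=\max(b_\sB,\,w_0+w(w_0)),\quad m=\ell+1,
\]
\[
p_0=\ell,\quad p_{j+1}=p_j+w(p_j),\quad p_*=p_{\binom m2},
\]
and $L=m(p_*+1)$. They depend only on $\sB$.

Let $\cI$ be a non-trivial $(L,2L)$-minimal instance over $\sC$ whose constraints are definable without parameters. For a set $J$ of at most $L$ variables, let $P_J$ be the common projection of the constraints onto $J$. For a set $X$ of variables, let $Q_X$ consist of the maps $x\in C^X$ with $x|_J\in P_J$ for all $J\subseteq X$ of size at most $L$. Define $Q^-_X$ in the same way, with $\ell$ in place of $L$.

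Call $X$ \emph{full} if $\proj_JQ_X=P_J$ for all $J\subseteq X$ of size at most $L$. Every set of at most $2L$ variables is full, since it lies in the scope of a constraint.

\begin{lemma}\label{lem:hole}
Suppose that $|X|>2L$ and that all proper subsets of $X$ are full. Then $\proj_JQ^-_X=P_J$ for all $J\subseteq X$ of size at most $\ell$.
\end{lemma}

\begin{proof}
Partition $X$ into sets $X_1,\dots,X_m$, each of size greater than $p_*$. Write $X_\sigma=\bigcup_{i\in\sigma}X_i$.

A \emph{picture} is a finite simplicial complex whose vertices have sorts in $\{1,\dots,m\}$, such that every face has at most one vertex of each sort and misses at least one sort. A \emph{$\sigma$-face} is a face whose set of sorts is $\sigma$.

Let $J\subseteq X$ and $a\in P_J$. An \emph{$a$-realization} of a picture assigns a map $X_i\to C$ to each vertex of sort $i$, subject to the following condition. For every $\sigma$-face, the union of $a$ with the maps at its vertices is a function and belongs to $Q_{X_\sigma\cup J}$. A picture is \emph{$p$-realizable} if it has an $a$-realization whenever $|J|\le p$ and $a\in P_J$.

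The initial picture is the disjoint union of $m$ simplices, the $i$-th of which has all sorts except $i$. It is $p_*$-realizable, because $(X\setminus X_i)\cup J$ is a proper subset of $X$ when $|J|\le p_*$.

We perform one step for each set $\sigma$ of $m-2$ sorts. Let $Y$ be the current picture, let $E$ be its set of $\sigma$-faces, and let $Y^\sigma$ be the set of their vertices. By the Hales--Jewett theorem~\cite{HJ}, there is $N$ such that every colouring of $E^N$ with $o(|X|)$ colours has a monochromatic line. A line $\pi$ is given by a non-empty set of moving positions and a fixed face $e_j\in E$ at each other position $j$.

A \emph{central vertex} of sort $i$ is a word of $N$ vertices of $Y^\sigma$, all of sort $i$. A line $\pi$ sends a vertex $v\in Y^\sigma$ of sort $i$ to the central vertex with $v$ at the moving positions and the vertex of $e_j$ of sort $i$ at each other position $j$. Form $Y'$ by attaching, for each line $\pi$, a copy of $Y$ to the central vertices along this map. The faces of $Y'$ are those of the copies.

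Each word in $E^N$ determines a $\sigma$-face of $Y'$. Hence every colouring of the $\sigma$-faces of $Y'$ with $o(|X|)$ colours is constant on the $\sigma$-faces of one of the copies.

\begin{claim}\label{cl:real}
If $p+w(p)\le L$ and $Y$ is $(p+w(p))$-realizable, then $Y'$ is $p$-realizable.
\end{claim}

Let $a\in P_J$ with $|J|\le p$. Let $R$ be the set of restrictions to $Y^\sigma$ of the $a$-realizations of $Y$. We regard it as a relation whose coordinates are the pairs $(v,x)$ with $v\in Y^\sigma$ of some sort $i$ and $x\in X_i$. Let $\overline R$ consist of the tuples on these coordinates such that
\begin{itemize}
\item the map $u\colon X_\sigma\to C$ read off each face in $E$ satisfies $u\cup a\in Q_{X_\sigma\cup J}$, and
\item each restriction to at most $w(p)$ coordinates extends to an element of $R$.
\end{itemize}
Both relations are definable with parameters $a$. They have the same projections onto sets of at most $w(p)$ coordinates.

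Suppose that $u\colon X_\sigma\to C$ satisfies $u\cup a\in Q_{X_\sigma\cup J}$. Then the tuple $\widehat u$ given by $\widehat u(v,x)=u(x)$ belongs to $\overline R$. To see this, take at most $w(p)$ coordinates, and let $J'$ be the set of their second entries. The restriction $a'$ of $u\cup a$ to $J\cup J'$ lies in $P_{J\cup J'}$. An $a'$-realization of $Y$ is an $a$-realization, and it agrees with $\widehat u$ on the chosen coordinates.

Let $S$ be the relation, on the coordinates of the central vertices, which says that the restriction along every line lies in $\overline R$. For $r\in\overline R$ and a position $j$, assign to the central vertex $(v_1,\dots,v_N)$ the value of $r$ at $v_j$. Along a line on which $j$ moves, this restricts to $r$. Along any other line it restricts to $\widehat u$, where $u$ is read off $r$ on $e_j$. So $S$ projects onto $\overline R$ along every line.

By Theorem~\ref{thm:int}, some element of $S$ restricts to an element of $R$ along every line. Extending it over each copy of $Y$ proves Claim~\ref{cl:real}.

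After all $\binom m2$ steps we have an $\ell$-realizable picture. Let $|J|\le\ell$ and $a\in P_J$. Take an $a$-realization, and colour each $\sigma$-face by the type of its map $X_\sigma\to C$. Going back through the steps, we find a copy of the initial picture in which, for each $\sigma$ of size $m-2$, all $\sigma$-faces have the same colour. This gives maps $x_i\in Q_{X\setminus X_i}$, each compatible with $a$, any two of which have the same type on their common domain.

Every set of at most $\ell$ variables misses some $X_i$, and so receives a well-defined type. Since $\ell\ge k+1\ge3$, the equalities in these types define an equivalence relation on $X$, and the types define a structure on the quotient. Since $\ell\ge b_\sB$, this structure embeds no bound. So there is a map $x\colon X\to B$ with the prescribed type on every set of at most $\ell$ variables.

The map $x$ satisfies in $\sA$ the pp-formula that defines $Q^-_X$, and $x|_J$ has the type of $a$. Thus $a$ satisfies in $\sA$ the pp-formula that defines $\proj_JQ^-_X$. By~\eqref{abs}, it does so in $\sC$.
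\end{proof}

Call $\cI$ \emph{tight} if no other non-trivial $(L,2L)$-minimal instance arises from it by replacing constraints with subsets definable without parameters.

\begin{lemma}\label{lem:tight}
Let $\cI$ be tight, let $|J|\le L$, and let $R\subseteq P_J$ be definable without parameters. If $R$ and $P_J$ have the same projections onto sets of size at most $w_0$, then $R=P_J$.
\end{lemma}

\begin{proof}
For a constraint $\Gamma$, let $\Gamma^0$ be the result of imposing $R$ on $J$ if the scope of $\Gamma$ contains $J$, and let $\Gamma^0=\Gamma$ otherwise. Let $\Gamma^{d+1}$ consist of those $f\in\Gamma^d$ with $f|_{J'}\in\proj_{J'}\Theta^d$ for every constraint $\Theta$ and every set $J'$ of at most $L$ variables common to both scopes.

Unfolding this recursion gives a pp-definition of $\Gamma^d$ by a finite tree of copies of constraints of $\cI$, together with some atoms $R$. Each copy shares with its parent a set of at most $L$ variables, and its other variables are new. Each atom $R$ is imposed on the copy of $J$ inside one copy of a constraint.

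Let $S$ be the set of assignments to all variables of the tree that satisfy the copies of constraints. By minimality of $\cI$, the relation $S$ projects onto each of these constraints. By Theorem~\ref{thm:int}, some element of $S$ satisfies all the atoms $R$ as well. So $\Gamma^d\ne\emptyset$ for all $d$.

The decreasing sequences $\Gamma^d$ stabilize. Their limits form a non-trivial $(L,2L)$-minimal instance whose projection onto $J$ lies in $R$. By tightness, this instance is $\cI$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Take a non-trivial $(L,2L)$-minimal instance whose constraints are pp-definable in $\sA$ without parameters. Interpret their definitions in $\sC$. The resulting instance $\cI$ is non-trivial because $\sA$ maps homomorphically to $\sC$, and it is $(L,2L)$-minimal by~\eqref{abs}. Its solutions are solutions of the original instance. Only finitely many relations of each arity are definable without parameters, so we may shrink the constraints and assume that $\cI$ is tight.

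We show by induction on $|X|$ that every set $X$ of variables is full. Let $|X|>2L$, and suppose that all proper subsets of $X$ are full. Fix $J\subseteq X$ with $|J|\le w_0$, and fix $a\in P_J$. Put
\[
S=\{x\in Q^-_X : x|_J=a\},
\]
and, for every $J'\subseteq X$ of size at most $L$, put
\[
R_{J'}=\{x\in Q_{J\cup J'} : x|_J=a\}.
\]
By Lemma~\ref{lem:hole}, the relation $S$ is non-empty.

Let $J''\subseteq J\cup J'$ have size at most $w(w_0)$. Then $|J\cup J''|\le\ell$. By Lemma~\ref{lem:hole} and the fullness of $J\cup J'$, the projections of $S$ and $R_{J'}$ onto $J''$ both equal that of $\{x\in P_{J\cup J''}:x|_J=a\}$. Theorem~\ref{thm:int} now gives an element of $Q_X$ that extends $a$.

So $\proj_JQ_X=P_J$ whenever $|J|\le w_0$. Lemma~\ref{lem:tight}, applied to $R=\proj_JQ_X$, extends this equality to all $J\subseteq X$ with $|J|\le L$. Hence $X$ is full.

In particular, the set $V$ of all variables is full. Apply Theorem~\ref{thm:int} once more, with $S=Q_V$ and with the constraints of $\cI$ as the relations $R_t$. This gives a solution of $\cI$. \qed

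\appendices
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:three}}

A \emph{tolerance} is a reflexive and symmetric binary relation preserved by all operations. It is \emph{trivial} if it is the equality relation.

Suppose that the lemma fails. By Zorn's lemma, there is a congruence $\theta$ that contains the three pairwise intersections and is maximal subject to not collapsing $\{a,b,c\}$ to a point. In $\bM/\theta$, let $\mu$ be the congruence generated by collapsing this set. Every non-trivial congruence of $\bM/\theta$ contains $\mu$.

At least two of the three pairs from $\{a,b,c\}$ lie outside $\theta$. By symmetry, assume that $(a,b)$ and $(b,c)$ do. Let $\sigma_0$ and $\sigma_1$ be the intersections of $\mu$ with the images of $\beta$ and $\gamma$. They are non-trivial tolerances of $\bM/\theta$.

\emph{Step 1: $\sigma_0\cap\sigma_1$ is trivial.}
Let $(u,v)$ belong to both. For a ternary term operation $d$ and a fixed $z$, consider the $2\times2$ table of the values $d(x,y,z)$ with $x,y\in\{u,v\}$. Lift the first argument to a pair in $\beta$ and the second to a pair in $\gamma$. Lemma~\ref{lem:rect} shows that the table is constant if two diagonally opposite entries are equal.

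Take a chain on $\{u,v\}$, and suppose that $d_{i+1}$ is the third projection on this set. For $z\in\{u,v\}$, identity~\eqref{xxy}, or the pair of identities \eqref{xyx} and~\eqref{xyy}, makes two opposite entries of the table of $d_i$ equal to $z$. So $d_i$ is the third projection as well. By downward induction, $d_0$ is both the first and the third projection on $\{u,v\}$. Hence $u=v$.

\emph{Step 2: a sequence of tolerances.}
For $j\ge1$, put
\[
\sigma_{j+1}=\sigma_{j-1}\cap(\sigma_j\circ\sigma_j).
\]
These are tolerances contained in $\mu$, and consecutive ones intersect trivially. We show that none is trivial.

Suppose that $\sigma_{j+1}$ is the first trivial one. Regard $\sigma_{j-1}$ as a subalgebra of $(\bM/\theta)^2$. Let $\zeta$ be the congruence on it obtained as the transitive closure of being $\sigma_j$-related in both coordinates. Since $\sigma_{j+1}$ is trivial, the diagonal is a union of $\zeta$-classes.

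The transitive closure of $\sigma_j$ contains $\mu$. So $(u,u)\eq\zeta(v,v)$ for all $(u,v)\in\sigma_{j-1}$. Lemma~\ref{lem:rect}, applied to the two projection kernels, gives $(u,v)\eq\zeta(u,u)$. Hence $u=v$, and $\sigma_{j-1}$ is trivial, a contradiction.

\emph{Step 3: the chain is too short.}
Start with a pair of distinct elements in $\sigma_{n+1}$. Choose finite symmetric sets $E_j\subseteq\sigma_j$, for $1\le j\le n+1$, such that $E_{n+1}$ contains this pair and $E_{j+1}\subseteq E_j\circ E_j$. Take a chain on all elements occurring in these sets. We show by induction on $i$ that $d_{n-i}$ is the third projection on $\{u,v\}$ whenever $(u,v)\in E_j$ and $j>i$. This is clear for $i=0$.

For the induction step, put $d=d_{n-i-1}$. Let $(u,v)\in E_{j+1}$ with $j>i$, and choose $t$ with $(u,t),(t,v)\in E_j$. By symmetry, it suffices to show that $d(x,y,v)=v$ for $x,y\in\{u,v\}$. Each of these values is $\sigma_{j+1}$-related to $d(v,v,v)=v$. So it is enough to show that it is $\sigma_j$-related to $v$.

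If \eqref{xxy} holds between $d$ and $d_{n-i}$, then
\[
d(x,y,v)\eq{\sigma_j}d(t,t,v)=v.
\]
Otherwise \eqref{xyx} and~\eqref{xyy} hold, and only $d(u,u,v)$ remains to be considered. The element $d(u,t,v)$ is $\sigma_j$-related to $d(u,v,v)=v$ and $\sigma_{j+1}$-related to $d(v,t,v)=v$. So it equals $v$, and
\[
d(u,u,v)\eq{\sigma_j}d(u,t,v)=v.
\]

For $i=n$, we find that $d_0$ is the third projection on a two-element set on which it is also the first projection. This is a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:opt}}

By~\cite[Theorem~8.14]{KK}, the following are equivalent for a variety:
\begin{itemize}
\item it is congruence join-semidistributive;
\item it has idempotent terms as in Definition~\ref{def:KK};
\item it satisfies an idempotent Maltsev condition that fails in semilattices and in every non-trivial variety of modules.
\end{itemize}
So (2) implies (1) by Theorem~\ref{thm:main}.

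Assume (1). The template $(\mathbb Q;\,x>y\vee x>z)$ is preserved by $\min$. Its CSP is not solvable by Datalog~\cite{BKara}, so it does not have bounded width~\cite{BD}. Hence $\Sigma$ fails in semilattices.

Suppose that idempotent terms of a non-trivial variety of modules satisfy $\Sigma$. Their coefficients solve a finite system of linear equations with integer coefficients, in a non-zero ring. Pass to a simple quotient of the ring, which is a vector space over a prime field. A linear functional sending $1$ to $1$ gives a solution in that field. A rational solution can be reduced modulo a large prime, so there is a solution in some $\mathbb Z_p$.

Thus $\Sigma$ is satisfied by idempotent polymorphisms of the template of three-variable linear equations over $\mathbb Z_p$. This template does not have bounded width~\cite{FV}. Like every finite structure, it is a first-order reduct of a finitely bounded homogeneous structure. This contradicts (1), and (2) follows. \qed

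\subsection{Proof of Proposition~\ref{prop:ex}}

Expand $\sB$ by the relation $R(w,x,y)$ which says that $w\to x$ and $w\to y$ are arcs of different colours. Consider the instance with the constraints $R(w,x_i,x_j)$ for $1\le i<j\le3$, and with a constraint saying that $x_1,x_2,x_3$ are pairwise distinct. The last constraint is pp-definable, since $\exists w\,R(w,x,y)$ defines $x\ne y$. The instance is non-trivial and $(2,3)$-minimal. It has no solution, because there are only two colours.

We construct a chain $d_0,\dots,d_7$ with $d_0=d_1$. Let $T$ be the set of formal expressions $d_i(\mathbf x)$, with $\mathbf x\in B^3$, modulo the identifications required by $d_0=d_1$ and Definition~\ref{def:KK}. Call the elements $d_i(x,x,x)$ \emph{constant}. They form the images of $d_0$, $d_1$ and $d_7$. Every other element is represented by a single triple, with one index or two consecutive indices. The maps $d_3,d_4,d_5$ are injective. Moreover, $d_2(\mathbf x)$ determines $x_1$, and $d_6(\mathbf x)$ determines $x_3$.

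On the image of $d_2$, copy arcs and colours from the first coordinates. On the image of $d_6$, copy them from the third coordinates. For $i\in\{3,4,5\}$, put an arc $d_i(\mathbf x)\to d_i(\mathbf y)$ whenever $x_j\to y_j$ for all $j$. Its colour is
\begin{itemize}
\item that of $x_1\to y_1$, if $i=3$, or if $i=4$ and $x_1=x_2\ne x_3$;
\item the majority of the three colours, if $i=4$ and $x_1=x_2=x_3$;
\item that of $x_3\to y_3$ in all other cases.
\end{itemize}

These rules are consistent. They agree on pairs of constant elements. Any other pair lies in at most two images, which are consecutive. The rules for $d_2$ and $d_3$ both use the first coordinate, and those for $d_5$ and $d_6$ both use the third. On triples shared by $d_3$ and $d_4$, the first two entries coincide, so the majority colour is the first colour. On triples shared by $d_4$ and $d_5$, the third entry is repeated, so the majority colour is the third colour.

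Thus $T$ is a countable oriented graph with red and blue arcs, and it embeds into $\sB$. The resulting operations satisfy Definition~\ref{def:KK}. They preserve red arcs, blue arcs, and non-adjacency of distinct vertices. They also preserve $R$: for a fixed tail, switching all three input colours switches the output colour. \qed

\end{document}
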